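\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Counting weights and stretched Kostka quasi-polynomials]{Counting weights and stretched Kostka quasi-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu\leq\lambda$ be dominant integral weights of a complex semisimple group. Besson, Jeralds and Kiers used geometric invariant theory to find the degree of the quasi-polynomial $N\mapsto\dim V_{N\lambda}(N\mu)$, confirming a conjecture of Gao and Gao. We give a short elementary proof of their theorem. For a primitive pair $(\lambda,\mu)$, the multiplicity of $N\mu$ has the same order of growth as the average weight multiplicity of $V_{N\lambda}$, so the degree comes from Weyl's dimension formula. Quasi-polynomiality, for all $N\geq0$, holds term by term in Kostant's multiplicity formula.
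\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stretched Kostka numbers and the degree formula}

The Kostka number $K_{\lambda,\mu}$ of two partitions counts semistandard tableaux, and is also a weight multiplicity for a general linear group. Kirillov and Reshetikhin \cite{KR} showed that $K_{N\lambda,N\mu}$ depends polynomially on $N$. A formula for the degree was predicted by King, Tollu and Toumazet \cite{KTT} and proved by McAllister \cite{McA} through a study of Gelfand--Tsetlin polytopes.

The same question can be asked in every type. Let $G$ be a simply-connected complex semisimple group of rank $r\geq1$, with a fixed maximal torus and Borel subgroup. We write $\Phi\supset\Phi^+$ for the roots and positive roots, $\alpha_1,\dots,\alpha_r$ for the simple roots, and $\varpi_1,\dots,\varpi_r$ for the fundamental weights. All weights are integral, and $\nu\leq\nu'$ means that $\nu'-\nu\in\sum_i\Z_{\geq0}\alpha_i$. For $\lambda$ dominant, let $V_\lambda$ be the irreducible representation of highest weight $\lambda$, and let $V_\lambda(\nu)$ be its $\nu$ weight space. Put
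$$
K_{\lambda,\nu}:=\dim V_\lambda(\nu),\qquad K_{\lambda,\mu}(N):=K_{N\lambda,N\mu}\quad\text{for } N\in\N=\{0,1,2,\dots\}.
$$

\begin{definition}
A function $f$ on $\N$, or on the positive integers, is a \emph{quasi-polynomial} if for some $d\geq1$ its restriction to each residue class modulo $d$ is given by a polynomial. These polynomials are its \emph{constituents}, and the largest of their degrees is its \emph{degree}.
\end{definition}

\begin{definition}
A pair of dominant weights $\mu\leq\lambda$ is \emph{primitive} if every coefficient in $\lambda-\mu=\sum_ic_i\alpha_i$ is positive.
\end{definition}

Gao and Gao \cite{GG} computed the degree of $K_{\lambda,\mu}(N)$ in the classical types using Berenstein--Zelevinsky polytopes, and conjectured that their formula holds in general. The conjecture was settled by the following theorem of Besson, Jeralds and Kiers \cite[Theorem 1.4]{BJK}, which we reprove here. They state it for simple $G$; our argument does not need that assumption.

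\begin{theorem}\label{Main}
Let $(\lambda,\mu)$ be a primitive pair, write $\lambda=\sum_id_i\varpi_i$, and let $\Phi'\subseteq\Phi$ be the root subsystem spanned by $\{\alpha_i:d_i=0\}$. Then $K_{\lambda,\mu}(N)$ is a quasi-polynomial on all of $\N$, and each of its constituents has degree
$$
\tfrac12|\Phi|-\tfrac12|\Phi'|-r.
$$
\end{theorem}

\begin{corollary}[{\cite[Conjecture 1.3]{GG}}]\label{General}
Let $\mu\leq\lambda$ be any dominant weights, with $c_i$ and $d_i$ as above. Let $\Phi^{(1)}$ and $\Phi^{(2)}$ be the root subsystems spanned by $\{\alpha_i:c_i\neq0\}$ and $\{\alpha_i:c_i\neq0,\ d_i=0\}$. Then $K_{\lambda,\mu}(N)$ is a quasi-polynomial of degree
$\frac12|\Phi^{(1)}|-\frac12|\Phi^{(2)}|-\mathrm{rank}(\Phi^{(1)})$.
\end{corollary}

\subsection{Average multiplicities and quasi-polynomiality}

The proof in \cite{BJK} takes place on a GIT quotient of a flag variety by the torus. It uses the Hilbert--Mumford criterion, descent of line bundles, Teleman's theorem \cite{Tel} on the cohomology of quotients, Borel--Weil vanishing, and asymptotic Riemann--Roch. The proof below uses only textbook highest weight theory and Ehrhart's theorem.

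The idea is as follows. Set $m:=\frac12|\Phi|-\frac12|\Phi'|$. The dimension of $V_{N\lambda}$ has order $N^m$ and its number of weights has order $N^r$, so its average weight multiplicity has order $N^{m-r}$. Multiplicities do not decrease when a weight of another representation is added. Primitivity leaves enough room to move \emph{any} weight of $V_{N\lambda}$ in this way to the weight $M\mu$ of $V_{M\lambda}$, with $M$ a fixed multiple of $N$. Hence $K_{\lambda,\mu}(M)$ is at least the average for $V_{N\lambda}$. Moving $N\mu$ to many different weights gives the matching upper bound.

For quasi-polynomiality, a change of variables turns each term of Kostant's formula into the Ehrhart function of a rational polytope, evaluated along an arithmetic progression of positive integers.

\subsection{Outline of the paper}
Section \ref{Essentials} states the classical results that we use. Section \ref{Proof} proves Theorem \ref{Main} and closes with a discussion of related work. Section \ref{Last} deduces Corollary \ref{General} and gives an example.

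\section{Essentials of weight multiplicities}\label{Essentials}

Let $W$ be the Weyl group, $w_0$ its longest element, and $\rho$ half the sum of the positive roots. Let $e_i,f_i$ be the Chevalley generators of the Lie algebra of $G$. Recall that $V_\lambda$ is spanned by the monomials in the $f_i$ applied to a highest weight vector.

\subsection{Classical results}

The three parts of the next proposition are found in \cite{Hum}, in \S21.3, \S24.3 and \S24.2 respectively.

\begin{proposition}\label{Classical}
Let $\lambda$ be a dominant weight and $\nu$ any weight.
\begin{enumerate}
\item $K_{\lambda,\nu}\neq0$ if and only if $w\nu\leq\lambda$ for all $w\in W$. In particular $w\lambda\leq\lambda$ for all $w$, and every weight $\nu$ of $V_\lambda$ satisfies $w_0\lambda\leq\nu\leq\lambda$.
\item \emph{(Weyl)} $\dim V_\lambda=\prod_{\alpha\in\Phi^+}\bigl(1+\langle\lambda,\alpha^\vee\rangle/\langle\rho,\alpha^\vee\rangle\bigr)$.
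\item \emph{(Kostant)} $K_{\lambda,\nu}=\sum_{w\in W}(-1)^{\ell(w)}\,\PP(w\lambda-\nu+w\rho-\rho)$, where $\PP(\gamma)$ is the number of $x\in\N^{\Phi^+}$ with $\sum_\alpha x_\alpha\alpha=\gamma$.
\end{enumerate}
\end{proposition}

We also need Ehrhart's theorem \cite[Theorem 3.23]{BR}.

\begin{proposition}\label{Ehrhart}
If $R\subset\R^n$ is a convex polytope with rational vertices, possibly empty, then $t\mapsto|tR\cap\Z^n|$ is a quasi-polynomial on the positive integers.
\end{proposition}

\subsection{Adding weights}

The following monotonicity property is well known. We include its proof.

\begin{lemma}\label{Monotone}
Let $\lambda,\lambda'$ be dominant, and let $\nu'$ be a weight of $V_{\lambda'}$. Then $K_{\lambda,\nu}\leq K_{\lambda+\lambda',\nu+\nu'}$ for every weight $\nu$.
\end{lemma}

\begin{proof}
Let $v\in V_\lambda$ and $v'\in V_{\lambda'}$ be highest weight vectors. The submodule $C\subseteq V_\lambda\otimes V_{\lambda'}$ generated by $v\otimes v'$ is isomorphic to $V_{\lambda+\lambda'}$. We identify the dual of a weight space with the linear forms that vanish on all the other weight spaces. Fix $0\neq\phi'\in V_{\lambda'}(\nu')^*$ and consider the linear map
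$$
V_\lambda(\nu)^*\to C(\nu+\nu')^*,\qquad \phi\mapsto(\phi\otimes\phi')|_C.
$$
If $\phi\neq0$, the regular functions $g\mapsto\phi(gv)$ and $g\mapsto\phi'(gv')$ on $G$ are nonzero, because $V_\lambda$ and $V_{\lambda'}$ are irreducible. Since $G$ is an irreducible variety, their product $g\mapsto(\phi\otimes\phi')(g(v\otimes v'))$ is nonzero too. So the map is injective.
\end{proof}

\section{Growth and quasi-polynomiality for primitive pairs}\label{Proof}

Throughout this section $(\lambda,\mu)$ is primitive. Put $\sigma:=\alpha_1+\dots+\alpha_r$. Since $\mu$ is dominant,
\begin{equation}\label{Room}
w\mu\leq\mu\leq\lambda-\sigma\qquad\text{for all }w\in W.
\end{equation}

\subsection{Counting weights and the growth of $K_{\lambda,\mu}(N)$}

Fix an integer $b\geq1$ with $\lambda-w_0\lambda\leq b\sigma$.

\begin{proposition}\label{Bounds}
For all integers $N\geq0$ and $M\geq bN$,
$$
K_{\lambda,\mu}(M)\geq\frac{\dim V_{N\lambda}}{(bN+1)^r}
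\qquad\text{and}\qquad
K_{\lambda,\mu}(N)\leq\frac{\dim V_{2N\lambda}}{\binom{N+r}{r}}.
$$
\end{proposition}

\begin{proof}
Every weight $\nu$ of $V_{N\lambda}$ satisfies $N\lambda-bN\sigma\leq\nu\leq N\lambda$, so there are at most $(bN+1)^r$ of them. Let $\nu$ be one, and let $w\in W$. Applying this bound to the weight $w\nu$ and using \eqref{Room}, we get
$$
w(M\mu-\nu)\leq M(\lambda-\sigma)-(N\lambda-bN\sigma)\leq(M-N)\lambda.
$$
By Proposition \ref{Classical}(1), $M\mu-\nu$ is a weight of $V_{(M-N)\lambda}$. Lemma \ref{Monotone} then gives $K_{N\lambda,\nu}\leq K_{M\lambda,M\mu}$. Summing over $\nu$ proves the first inequality.

By \eqref{Room}, $\mu$ is a weight of $V_\lambda$. Hence some monomial in the $f_i$ takes a highest weight vector to a nonzero vector of weight $\mu$, and by primitivity this monomial involves every $f_i$. So every simple root is a difference of two weights of $V_\lambda$, and $V_\lambda$ has $r+1$ affinely independent weights. Their sums, taken $N$ at a time with repetition, are $\binom{N+r}{r}$ distinct weights $\nu$ of $V_{N\lambda}$, by Proposition \ref{Classical}(1). For each of these, Lemma \ref{Monotone} gives $K_{N\lambda,N\mu}\leq K_{2N\lambda,N\mu+\nu}$. Summing over $\nu$ proves the second inequality.
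\end{proof}

\subsection{Kostant's formula and Ehrhart functions}

By Proposition \ref{Classical}(3),
\begin{equation}\label{Kostant}
K_{\lambda,\mu}(N)=\sum_{w\in W}(-1)^{\ell(w)}F_w(N),\qquad F_w(N):=\PP\bigl(N(w\lambda-\mu)+w\rho-\rho\bigr).
\end{equation}

\begin{proposition}\label{Terms}
Each $F_w$ is a quasi-polynomial on all of $\N$.
\end{proposition}

\begin{proof}
Put $\beta:=w\lambda-\mu$ and $S:=\Phi^+\setminus w\Phi^+$. Then $w\Phi^+=(\Phi^+\setminus S)\cup(-S)$, so $\rho-w\rho=\sum_{\alpha\in S}\alpha$. For $x\in\R^{\Phi^+}$ write $Ax:=\sum_\alpha x_\alpha\alpha$. Thus $F_w(N)$ counts the $x\in\Z^{\Phi^+}$ such that
\begin{equation}\label{System}
Ax=N\beta,\qquad x_\alpha\geq1\ \text{ for }\alpha\in S,\qquad x_\alpha\geq0\ \text{ for }\alpha\notin S.
\end{equation}

Choose an integer $a\geq1$ with $a\sigma\geq2\rho$. By \eqref{Room} we have $a(\lambda-w^{-1}\mu)\geq2\rho$, so $a(\lambda-w^{-1}\mu)$ is a sum of positive roots in which every positive root occurs at least once. Applying $w$, we obtain $z\in\Z^{\Phi^+}$ with
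$$
Az=a\beta,\qquad z_\alpha<0\ \text{ for }\alpha\in S,\qquad z_\alpha>0\ \text{ for }\alpha\notin S.
$$
Take an integer $q>\max_\alpha|z_\alpha|$ coprime to $a$. For integral $x$, the inequalities in \eqref{System} say exactly that all coordinates of $qx+z$ are nonnegative. The equation says that $A(qx+z)=t\beta$, where $t:=qN+a>0$. So \eqref{System} is equivalent to
$$
qx+z\in t\,\Pi,\qquad\text{where }\ \Pi:=\{y\in\R_{\geq0}^{\Phi^+}:Ay=\beta\}.
$$
Here $\Pi$ is a rational polytope, possibly empty; it is bounded because positive roots have positive height.

Finally, choose $u\in\Z^{\Phi^+}$ with $au\equiv z\pmod q$. Then $tu\equiv z\pmod q$ for every $N$, so the substitution $qx+z=qx'+tu$ is a bijection $x\mapsto x'$ of $\Z^{\Phi^+}$. It gives
$$
F_w(N)=\bigl|(qN+a)R\cap\Z^{\Phi^+}\bigr|\quad\text{for all }N\geq0,\qquad\text{where }\ R:=\tfrac1q(\Pi-u).
$$
The rational polytope $R$ does not depend on $N$, so Proposition \ref{Ehrhart} finishes the proof.
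\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By \eqref{Kostant} and Proposition \ref{Terms}, $K_{\lambda,\mu}(N)$ is a quasi-polynomial on $\N$.

For $\alpha\in\Phi^+$, the number $\langle\lambda,\alpha^\vee\rangle$ is zero if $\alpha\in\Phi'$ and positive otherwise. By Proposition \ref{Classical}(2), $\dim V_{N\lambda}$ is therefore a polynomial in $N$ of degree $m=\frac12|\Phi|-\frac12|\Phi'|$. Now apply Proposition \ref{Bounds}, taking $N=\lfloor M/b\rfloor$ in the first inequality and $N=M$ in the second. This gives constants $C_1,C_2>0$ with
$$
C_1M^{m-r}\leq K_{\lambda,\mu}(M)\leq C_2M^{m-r}\qquad\text{for all large }M.
$$
Every constituent obeys these bounds on an infinite arithmetic progression, and so has degree exactly $m-r$.
\end{proof}

We close the section with some remarks on earlier work. Inequality \eqref{Room} is also what produces stable points in \cite[Proposition 3.1]{BJK}, by an argument credited there to Kumar. By the Borel--Weil theorem, $K_{\lambda,\mu}(N)$ is the Hilbert function of the graded ring defining the GIT quotient in \cite{BJK}. The fact that this quotient has dimension $m-r$ is thus a consequence of the proof above. That paper also relates periods to the descent of line bundles, a separate result which we do not revisit.

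The large-$N$ behavior of multiplicities was studied by Heckman \cite{Hec}. Multiplying covariants to compare multiplicities at different weights, as in Lemma \ref{Monotone}, underlies Okounkov's log-concavity theorem \cite{Oko}. Proposition \ref{Bounds} may be seen as a crude version of that circle of ideas, which suffices for the degree.

Quasi-polynomiality itself predates \cite{BJK}. As explained there, Dehy \cite{Deh} obtained it from the path model, together with an upper bound on the degree. De Loera and McAllister \cite{DM} used Kostant's formula in type A to get polynomiality for large $N$, and Alexandersson \cite{Ale} has recently treated key polynomials in a similar spirit. Both rely on Gelfand--Tsetlin polytopes to reach small $N$, whereas Proposition \ref{Terms} needs no polyhedral model of the multiplicities. It reflects the known fact that the quasi-polynomial of a partition function remains valid somewhat beyond its chamber \cite{SV}. Trading strict inequalities for a small translation is a familiar device in Ehrhart theory; see for instance \cite{BS}.

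\section{Non-primitive pairs and an example}\label{Last}

\subsection{Passing to a Levi subalgebra}

The reduction to primitive pairs is standard; see \cite{BZ} and \cite[Proposition 3.4]{GG}. We give the argument for completeness.

\begin{proof}[Proof of Corollary \ref{General}]
Let $I:=\{i:c_i\neq0\}$. If $I$ is empty, then $K_{\lambda,\mu}(N)=1$ and the claim holds. Otherwise let $\mathfrak g_I$ be the semisimple Lie algebra generated by the $e_i,f_i$ with $i\in I$. Its root system is $\Phi^{(1)}$. Use a bar for restriction to its Cartan subalgebra.

A highest weight vector $v\in V_{N\lambda}$ generates an irreducible $\mathfrak g_I$-module $V'$ of highest weight $N\bar\lambda$. The $\bar\alpha_i$ with $i\in I$ are linearly independent. Hence $V'(N\bar\mu)$ and $V_{N\lambda}(N\mu)$ are spanned by the same vectors, namely the monomials containing each $f_i$ exactly $Nc_i$ times, applied to $v$. So $K_{\lambda,\mu}(N)=K_{\bar\lambda,\bar\mu}(N)$ for all $N\geq0$. The pair $(\bar\lambda,\bar\mu)$ is primitive for $\mathfrak g_I$, and its subsystem $\Phi'$ is $\Phi^{(2)}$. Now apply Theorem \ref{Main} to the simply-connected group with Lie algebra $\mathfrak g_I$.
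\end{proof}

\subsection{An example in type $A_2$}

Let $G=SL_3$, $\lambda=3\varpi_1=2\alpha_1+\alpha_2$ and $\mu=0$. Order the positive roots as $\alpha_1,\alpha_2,\alpha_1+\alpha_2$. For $w=s_2$ in Proposition \ref{Terms}, we have $\beta=\lambda$ and $S=\{\alpha_2\}$, and we may take $a=2$, $z=(1,-1,3)$ and $q=5$. With $t=5N+2$,
$$
t\,\Pi=\{(2t-s,\ t-s,\ s):0\leq s\leq t\}.
$$
The points of this segment congruent to $z$ modulo $5$ are those with $s\equiv3\pmod5$. There are $N$ of them, so $F_{s_2}(N)=N$, including at $N=0$.

The identity of $W$ contributes $N+1$ to \eqref{Kostant}, and $\Pi$ is empty for the four remaining elements. Thus $K_{\lambda,\mu}(N)=(N+1)-N=1$, of degree $3-1-2=0$, as Theorem \ref{Main} predicts. The leading terms in \eqref{Kostant} cancel here. Proposition \ref{Bounds} finds the degree without any need to track such cancellation.

\end{document}
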